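\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Ind}{Ind}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\can}{\mathrm{can}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Chromatic vanishing for TR by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

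\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Keenan--McCandless that TR of a connective $L_n^{p,f}$-acyclic $\E_1$-ring is $T(k)$-acyclic for $1 \leq k \leq n$. The argument uses no algebraic K-theory. It is a d\'evissage on the underlying spectrum of the ring, which ends at the tom Dieck splitting and at the classical calculation of TR of $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the vanishing of TR after telescopic localization. Fix a prime $p$, put $T(0) = \Sph[1/p]$, and let $L_n^{p,f}$ denote localization at $T(0) \oplus \dots \oplus T(n)$. Land--Mathew--Meier--Tamme~\cite{LMMT24} showed that the K-theory of an $L_n^{p,f}$-acyclic $\E_1$-ring is $T(k)$-acyclic for $1 \leq k \leq n$. Keenan--McCandless~\cite{KM23} deduced the same for TR of connective rings. The difficulty is that TR is an infinite limit, and limits do not preserve acyclicity. We show that this difficulty can be handled directly, without passing through K-theory.

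\subsection{Results}
We write $\TR(R)$ for integral TR and $\TR(R,p)$ for its $p$-typical version.\footnote{The two are not distinguished in~\cite{KM23}. For the rings in question, the first is an infinite product of copies of the second (Remark~\ref{remark:integral}), so we prove the theorem for both.}

\begin{theoremA}[Keenan--McCandless]
Suppose that $1 \leq k \leq n$ and that $R$ is a connective $\E_1$-ring with $L_n^{p,f}R \simeq 0$. Then
\[
	L_{T(k)}\TR(R) \simeq 0 \qquad \text{and} \qquad L_{T(k)}\TR(R,p) \simeq 0.
\]
\end{theoremA}

The proof in~\cite{KM23} combines four substantial results:
\begin{itemize}
	\item the description of TR by curves on K-theory~\cite{McC21}, which rests on the Dundas--Goodwillie--McCarthy theorem;
	\item the theorem of the weighted heart~\cite{Fon18};
	\item the compatibility of K-theory with products of additive $\infty$-categories~\cite{Cor23};
	\item the vanishing theorem of~\cite{LMMT24}, which rests on unstable periodic homotopy theory.
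\end{itemize}
We use none of them. Apart from the construction and formal properties of TR, our inputs are the tom Dieck splitting and two standard facts.
\begin{enumerate}
	\item[(I)] Every $L_n^{p,f}$-acyclic spectrum is a filtered colimit of finite $L_n^{p,f}$-acyclic spectra (\cite{Mil92}; see~\cite[Lemma 2.6]{LMMT24} for this form).
	\item[(II)] There is an equivalence $\TR(\F_p,p) \simeq H\Z_p$, by Hesselholt--Madsen~\cite{HM97}.
\end{enumerate}
In fact, the K-theoretic vanishing theorem for connective rings follows from our proof (Remark~\ref{remark:K}).

\subsection{Methods}
For a connective spectrum $M$, let $W(M)$ be the $p$-typical TR of $\Sph$ with coefficients in $M$, as introduced by Lindenstrauss--McCarthy~\cite{LM12} and developed in~\cite{KMN23,DKNP23}. The cyclic bar construction gives
\[
	\TR(R,p) \simeq |W(R^{\otimes \bullet+1})|.
\]
The individual terms on the right depend only on the underlying spectrum of $R$, so we are free to cut $R$ into pieces which are not rings. We call $M$ negligible if all products of spectra of the form $W(M \otimes Y)$, with $Y$ connective, are $T(k)$-acyclic. Negligible spectra are closed under extensions, and $R$ is a finite extension of $\tau_{\geq 1}R$ and of $\F_p$-vector spaces. The former is negligible by (I) and the tom Dieck splitting. The latter are negligible because (II) forces the ring $W(\F_p)$ to be acyclic.

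The closest earlier argument is Mathew's proof~\cite[\textsection 3]{Mat21} that $K(1)$-local TR is truncating on connective $H\Z$-algebras, which proceeds by estimating exponents of the Bott element. From it we borrow the ideas of allowing arbitrary products in the statement and of reducing to free objects by simplicial resolutions. The plan of treating a highly connective case first and then descending in connectivity appears there and in~\cite[\textsection 3]{LMMT24}. The two splittings of $W$ in \textsection\ref{section:preliminaries} are also known. Our contribution is the d\'evissage in \textsection\ref{section:vanishing}.

\section{Preliminaries on TR with coefficients} \label{section:preliminaries}
We collect the properties of TR that we need, in the language of~\cite{KMN23}. Nothing in this section is chromatic.

\begin{definition}
A ($p$-typical) polygonic spectrum $X$ is a sequence of spectra $X_j$ with $C_{p^j}$-action, for $j \geq 0$, together with $C_{p^j}$-equivariant maps $\varphi \colon X_j \to X_{j+1}^{tC_p}$. It is connective if every $X_j$ is. Colimits of polygonic spectra are formed levelwise. One defines
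\begin{equation} \label{equation:TR}
	\TR(X,p) = \fib\Big( \prod_{j \geq 0} X_j^{hC_{p^j}} \xrightarrow{\varphi - \can} \prod_{j \geq 0} (X_{j+1}^{tC_p})^{hC_{p^j}} \Big).
\end{equation}
\end{definition}

\begin{example}
Taking $X_j = \THH(R)$ with the cyclotomic Frobenius gives $\TR(R,p)$. For a spectrum $M$, the tensor powers $X_j = M^{\otimes p^j}$ with the Tate diagonals form a polygonic spectrum $\THH(\Sph,M)$, and we put
\[
	W(M) = \TR(\THH(\Sph,M),p).
\]
The functor $W$ is lax symmetric monoidal~\cite[\textsection 2]{DKNP23}, and $W(0) \simeq 0$.
\end{example}

Keeping only the terms of~\eqref{equation:TR} which involve $X_0, \dots, X_r$ defines a tower $\TR_{\leq r}(X)$ with limit $\TR(X,p)$ and with $\TR_{\leq 0}(X) = X_0$. For connective $X$, the Tate orbit lemma~\cite[Lemma II.4.1]{NS18} gives fiber sequences
\begin{equation} \label{equation:tower}
	(X_r)_{hC_{p^r}} \to \TR_{\leq r}(X) \to \TR_{\leq r-1}(X).
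\end{equation}

\begin{lemma} \label{lemma:realizations}
Products of connective spectra commute with geometric realizations. On connective objects, the functors $\TR(-,p)$ and $W$ take connective values and preserve geometric realizations.
\end{lemma}

\begin{proof}
The first claim holds because $\pi_d$ of the realization of a simplicial connective spectrum is computed by its $(d+1)$-skeleton, a finite colimit. By~\eqref{equation:tower}, each $\TR_{\leq r}$ is connective and preserves realizations, and the tower is surjective on $\pi_0$. Its limit is therefore connective. The limit preserves realizations since it is the fiber of a self-map of $\prod_r \TR_{\leq r}$. Finally, tensor powers preserve realizations.
\end{proof}

\begin{lemma} \label{lemma:bar}
For a connective $\E_1$-ring $R$, the spectrum $\TR(R,p)$ is the realization of a simplicial spectrum $[q] \mapsto W(R^{\otimes q+1})$ whose degeneracies are induced by inserting units.
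\end{lemma}

\begin{proof}
The $p^j$-fold edgewise subdivision of the cyclic bar construction is a simplicial spectrum with $C_{p^j}$-action and realization $\THH(R)$. Its $q$-simplices are $(R^{\otimes q+1})^{\otimes p^j}$, and its degeneracies insert a unit at the same place in each of the $p^j$ blocks. By construction, the cyclotomic Frobenius is the realization of the Tate diagonals~\cite[\textsection III.2]{NS18}. Thus the polygonic spectrum $\THH(R)$ is the realization of $[q] \mapsto \THH(\Sph, R^{\otimes q+1})$, and Lemma~\ref{lemma:realizations} applies.
\end{proof}

The next statement is the tom Dieck splitting for TR (cf.~\cite{BHM93} and~\cite[\textsection 9]{CLMPZ20}).

\begin{lemma} \label{lemma:tomdieck}
For a pointed space $Z$, we have $W(\Sigma^\infty Z) \simeq \prod_{j \geq 0} (\Sigma^\infty Z^{\wedge p^j})_{hC_{p^j}}$.
\end{lemma}

\begin{proof}
The $r$th stage of the tower is the genuine fixed point spectrum of the norm $N_e^{C_{p^r}} \Sigma^\infty Z$ by~\cite[Example 2.4]{DKNP23}, and this norm is the suspension spectrum of the $C_{p^r}$-space $Z^{\wedge p^r}$. By tom Dieck's theorem, the isotropy separation sequence~\eqref{equation:tower} splits for every $r$. The limit is therefore the product of the fibers.
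\end{proof}

We also need the value of $W$ on a finite direct sum $M = \bigoplus_{s \in S} M_s$. For a word $w = s_1 \cdots s_\ell$ in the alphabet $S$, write $|w| = \ell$ and $M_w = M_{s_1} \otimes \dots \otimes M_{s_\ell}$. A word is primitive if it is not a power of a shorter word. Let $P$ contain one representative of each rotation class of primitive words of length $1, p, p^2, \dots$. Splittings of the following kind go back to Lindenstrauss--McCarthy~\cite{LM08}.

\begin{lemma} \label{lemma:words}
There is an equivalence $W(M) \simeq \prod_{w \in P} W(M_w)$, and the cofiber of the canonical map $\bigoplus_{s} W(M_s) \to W(M)$ is equivalent to the product of the factors with $|w| \geq 2$.
\end{lemma}

\begin{proof}
Let $w \in P$ have length $p^i$. Discarding the factors with $j < i$ in~\eqref{equation:TR} and restricting along $C_{p^{j-i}} \subseteq C_{p^j}$ gives the Frobenius map $W(M) \to W(M^{\otimes p^i})$. Composing with the projection $M^{\otimes p^i} \to M_w$ gives $W(M) \to W(M_w)$. We claim that the resulting map to $\prod_w W(M_w)$ is an equivalence on each of the two products in~\eqref{equation:TR}.

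Every word of length $p^j$ is a rotation of a power of a unique $w \in P$. If $|w| = p^i$, its stabilizer is $C_{p^{j-i}}$. Hence
\[
	M^{\otimes p^j} \simeq \bigoplus_{i \leq j} \ \bigoplus_{w \in P,\ |w| = p^i} \Ind_{C_{p^{j-i}}}^{C_{p^j}} M_w^{\otimes p^{j-i}}.
\]
Since induction agrees with coinduction, taking homotopy fixed points proves the claim for the first product. For the second, use the same decomposition of $M^{\otimes p^{j+1}}$. The summands with $i = j+1$ are induced from the trivial group and are killed by $(-)^{tC_p}$. Each remaining summand contributes $\big((M_w^{\otimes p^{j+1-i}})^{tC_p}\big)^{hC_{p^{j-i}}}$, as required.

The last assertion holds because the composite $\bigoplus_s W(M_s) \to W(M) \to \prod_s W(M_s)$ with the projection to the words of length one is an equivalence.
\end{proof}

\begin{remark} \label{remark:integral}
Let $R$ be a $p$-local connective $\E_1$-ring, and put $X = \THH(R)$. By~\cite{KMN23}, the integral version $\TR(R)$ is the fiber of
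\[
	\varphi - \can \colon \prod_{m \geq 1} X^{hC_m} \to \prod_{\ell \text{ prime}} \ \prod_{m \geq 1} (X^{tC_\ell})^{hC_m}.
\]
The terms with $\ell \neq p$ vanish, so this map is a product, over the integers $d$ prime to $p$, of its parts with $m \in \{d, dp, dp^2, \dots\}$. Restriction along $C_{p^j} \subseteq C_{dp^j}$ identifies each part with the map in~\eqref{equation:TR}. Indeed, $d$ is invertible, and $C_d$ acts through a circle, hence trivially on homotopy groups. This recovers the familiar equivalence $\TR(R) \simeq \prod_{p \nmid d} \TR(R,p)$.
\end{remark}

\section{Chromatic vanishing results} \label{section:vanishing}
Fix $1 \leq k \leq n$. From now on, acyclic means $T(k)$-acyclic. Acyclic spectra are closed under colimits, extensions, retracts, and tensoring with any spectrum. As $k \geq 1$, they include the Eilenberg--MacLane spectra. We prove Theorem~A in the following form.

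\begin{theorem} \label{theorem:main}
If $R$ is a connective $\E_1$-ring with $L_n^{p,f}R \simeq 0$, then every product of copies of $\TR(R,p)$ is acyclic. In particular, $\TR(R,p)$ and $\TR(R)$ are acyclic.
\end{theorem}

The uniformity needed to control infinite products is built into the following definition.

\begin{definition}
A connective spectrum $M$ is negligible if $\prod_{a \in A} W(M \otimes Y_a)$ is acyclic for every family $\{Y_a\}_{a \in A}$ of connective spectra.
\end{definition}

If $M$ is negligible, then so are its retracts, and so is $M \otimes Y$ for every connective $Y$. Although $W$ is not exact, Lemma~\ref{lemma:words} shows that it fails to be exact only by terms involving tensor products.

\begin{lemma} \label{lemma:exact}
Let $I \to M \to Q$ be a cofiber sequence of connective spectra. Assume that $I \otimes I$ and $I \otimes M$ are negligible, as is the case if $I$ is negligible. Then $W(I) \to W(M) \to W(Q)$ is a cofiber sequence after $T(k)$-localization, and if two of $I$, $M$, $Q$ are negligible, so is the third.
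\end{lemma}

\begin{proof}
Fix a family $\{Y_a\}$ of connective spectra and put $F(N) = \prod_a W(N \otimes Y_a)$. Both claims follow if we show that $\cofib(F(I) \to F(M)) \to F(Q)$ is a $T(k)$-equivalence. The cofiber $Q$ is the realization of the bar construction $M \oplus I^{\oplus \bullet}$. So, by Lemma~\ref{lemma:realizations}, the map in question is the realization of the canonical map
\[
	F(M) \oplus F(I)^{\oplus \bullet} \to F(M \oplus I^{\oplus \bullet}).
\]
By Lemma~\ref{lemma:words}, its cofiber in degree $q$ is a product of spectra $W(N_w \otimes Y_a^{\otimes |w|})$. Here $w$ is a primitive word of length at least two in the $q+1$ summands of $M \oplus I^{\oplus q}$, and $N_w$ is the tensor product of its letters. Such a word is not a power of the letter $M$, so $N_w$ is the tensor product of $I \otimes I$ or $I \otimes M$ with a connective spectrum. The cofiber is thus acyclic in each degree, and so is its realization.
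\end{proof}

The first examples of negligible spectra come from the tom Dieck splitting.

\begin{lemma} \label{lemma:finite}
If $V$ is a finite acyclic spectrum, then $\Sigma^c V$ is negligible for $c \gg 0$.
\end{lemma}

\begin{proof}
Take $c$ so large that $\Sigma^c V \simeq \Sigma^\infty Z$ for a pointed space $Z$. Every connective spectrum $Y$ is the realization of its resolution $(\Sigma^\infty\Omega^\infty)^{\bullet+1}Y$ by suspension spectra. By Lemma~\ref{lemma:realizations}, it therefore suffices to consider families with $Y_a = \Sigma^\infty Z_a$. Then Lemma~\ref{lemma:tomdieck} gives
\[
	\prod_a W(\Sigma^c V \otimes Y_a) \simeq \prod_{a,j} (E_{a,j})_{hC_{p^j}}, \qquad E_{a,j} = \Sigma^\infty (Z \wedge Z_a)^{\wedge p^j}.
\]
Filter each factor by the skeleta of $EC_{p^j}$, and take the product of these filtrations. The quotient by the $s$th stage is $(s+1)$-connective, so the product filtration is exhaustive. The $s$th graded piece of each factor is a sum of copies of $\Sigma^s E_{a,j}$, and so has the form $V \otimes E'_{a,j}$ for some spectrum $E'_{a,j}$. Since $V$ is finite, the $s$th graded piece of the product is $V \otimes \prod_{a,j} E'_{a,j}$, which is acyclic.
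\end{proof}

\begin{proposition} \label{proposition:connected}
If $R$ is an $\E_1$-ring with $L_n^{p,f}R \simeq 0$, then every $1$-connective left $R$-module is negligible.
\end{proposition}

\begin{proof}
By (I), the unit factors as $\Sph \to V \to R$ with $V$ finite and acyclic. Every $R$-module $M$ is then a retract of $V \otimes M \simeq \Sigma^c V \otimes \Sigma^{-c}M$. By Lemma~\ref{lemma:finite}, all $c$-connective $R$-modules are therefore negligible once $c$ is large.

We now argue by descending induction on $c \geq 1$. If $M$ is a $c$-connective $R$-module, then $\Sigma M$ and $M \otimes M$ are $(c+1)$-connective $R$-modules, so they are negligible by induction. Lemma~\ref{lemma:exact}, applied to $M \to 0 \to \Sigma M$, shows that $M$ is negligible.
\end{proof}

The induction cannot continue to $c = 0$, where $M \otimes M$ is no more connective than $M$. This is where we use (II).

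\begin{proposition} \label{proposition:Fp}
Every connective $\F_p$-module is negligible.
\end{proposition}

\begin{proof}
The ring $\F_p$ is $L_n^{p,f}$-acyclic, and the fiber of the multiplication $\F_p^{\otimes q+1} \to \F_p$ is a $1$-connective $\F_p$-module. By Proposition~\ref{proposition:connected} and Lemma~\ref{lemma:exact}, the map $W(\F_p^{\otimes q+1}) \to W(\F_p)$ is a $T(k)$-equivalence. Hence so is its section, the iterated degeneracy $W(\F_p) \to W(\F_p^{\otimes q+1})$. The simplicial spectrum of Lemma~\ref{lemma:bar} is thus $T(k)$-locally constant, and
\[
	L_{T(k)} W(\F_p) \simeq L_{T(k)} \TR(\F_p,p) \simeq L_{T(k)} H\Z_p \simeq 0.
\]
Since $W$ is lax monoidal, $W(\F_p)$ is a ring, and $\prod_a W(M \otimes Y_a)$ is a module over it for every $\F_p$-module $M$. A module over an acyclic ring is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Since $R[1/p] \simeq 0$, a power of $p$ vanishes in $\pi_0 R$. The spectrum $R$ is therefore a finite extension of the $1$-connective $R$-module $\tau_{\geq 1}R$ and the $\F_p$-vector spaces $p^i\pi_0R/p^{i+1}\pi_0R$. These are negligible by Propositions~\ref{proposition:connected} and~\ref{proposition:Fp}, so $R$ is negligible by Lemma~\ref{lemma:exact}. For any set $A$, Lemmas~\ref{lemma:realizations} and~\ref{lemma:bar} give
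\[
	\prod_A \TR(R,p) \simeq \Big| \prod_A W(R \otimes R^{\otimes \bullet}) \Big|,
\]
a realization of acyclic spectra. As $R$ is $p$-local, $\TR(R)$ is such a product by Remark~\ref{remark:integral}.
\end{proof}

We close with the applications given in~\cite{KM23} and a consequence for K-theory.

\begin{corollary}
The spectrum $L_{T(k)}\TR(R)$ vanishes for all $k \geq 1$ if $R$ is a connective $\E_1$-algebra over $\Z/p^j$. It vanishes for $1 \leq k < m$ if $R$ is the connective Morava K-theory $k(m)$ or the Thom spectrum $y(m)$.
\end{corollary}

\begin{proof}
In the first case, $R$ is $L_n^{p,f}$-acyclic for all $n$, because $\Z/p^j$ is. The rings $k(m)$ and $y(m)$ are $L_{m-1}^{p,f}$-acyclic by~\cite[Lemmas 2.2 and 4.14]{LMMT24}. Now apply Theorem~\ref{theorem:main}.
\end{proof}

\begin{remark} \label{remark:K}
Let $R$ be as in Theorem~\ref{theorem:main}, and put $\bar{R} = \pi_0(R)/p$. After $p$-completion, $\TC$ is the fiber of a self-map of $\TR(-,p)$, so $\TC(R)$ and $\TC(\bar{R})$ are acyclic. The spectrum $\K(\bar{R})$ is a module over $\K(\F_p)$, which is acyclic by Quillen's calculation. Since $\pi_0R \to \bar{R}$ is surjective with nilpotent kernel, the Dundas--Goodwillie--McCarthy theorem~\cite{DGM13} shows that $\K(R)$ is acyclic. For connective rings, this recovers the result of~\cite{LMMT24} from which~\cite{KM23} starts.
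\end{remark}

\begin{thebibliography}{99}

\bibitem{BHM93}
M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen.
The cyclotomic trace and algebraic K-theory of spaces.
\emph{Invent. Math.} 111 (1993).

\bibitem{CLMPZ20}
J.~A. Campbell, J.~A. Lind, C.~Malkiewich, K.~Ponto, and I.~Zakharevich.
K-theory of endomorphisms, the TR-trace, and zeta functions.
arXiv:2005.04334.

\bibitem{Cor23}
A.~C\'ordova Fedeli.
\emph{Topological Hochschild homology of adic rings}.
PhD thesis, University of Copenhagen, 2023.

\bibitem{DKNP23}
E.~Dotto, A.~Krause, T.~Nikolaus, and I.~Patchkoria.
Witt vectors with coefficients and TR.
arXiv:2312.12971.

\bibitem{DGM13}
B.~I. Dundas, T.~G. Goodwillie, and R.~McCarthy.
\emph{The local structure of algebraic K-theory}.
Springer, 2013.

\bibitem{Fon18}
E.~Fontes.
Weight structures and the algebraic K-theory of stable $\infty$-categories.
Preprint, 2018.

\bibitem{HM97}
L.~Hesselholt and I.~Madsen.
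On the K-theory of finite algebras over Witt vectors of perfect fields.
\emph{Topology} 36 (1997).

\bibitem{KM23}
L.~Keenan and J.~McCandless.
A chromatic vanishing result for TR.
arXiv:2310.04388.

\bibitem{KMN23}
A.~Krause, J.~McCandless, and T.~Nikolaus.
Polygonic spectra and TR with coefficients.
arXiv:2302.07686.

\bibitem{LMMT24}
M.~Land, A.~Mathew, L.~Meier, and G.~Tamme.
Purity in chromatically localized algebraic K-theory.
\emph{J. Amer. Math. Soc.} 37 (2024), 1011--1040.

\bibitem{LM08}
A.~Lindenstrauss and R.~McCarthy.
The algebraic K-theory of extensions of a ring by direct sums of itself.
\emph{Indiana Univ. Math. J.} 57 (2008).

\bibitem{LM12}
A.~Lindenstrauss and R.~McCarthy.
On the Taylor tower of relative K-theory.
\emph{Geom. Topol.} 16 (2012).

\bibitem{Mat21}
A.~Mathew.
On $K(1)$-local TR.
\emph{Compos. Math.} 157 (2021).

\bibitem{McC21}
J.~McCandless.
On curves in K-theory and TR.
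arXiv:2102.08281.

\bibitem{Mil92}
H.~Miller.
Finite localizations.
\emph{Bol. Soc. Mat. Mexicana} 37 (1992).

\bibitem{NS18}
T.~Nikolaus and P.~Scholze.
On topological cyclic homology.
\emph{Acta Math.} 221 (2018).

\end{thebibliography}

\end{document}
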